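# Quasisimple groups with prescribed centre and homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every abelian group $A$ and every simply connected complex $X$, we construct a strongly torsion generated group $S$ with centre $A$, with $S/A$ simple, and with $BS^+\simeq X$. The group is finitely generated if the data are countable. It is finitely presented if $A$ is finitely generated and $X$ is finite. In particular, every finite simply connected complex has the homology of a finitely presented simple group. We also determine exactly which centres and homology sequences occur together in finitely presented strongly torsion generated groups.

## 1. Introduction

Homology is integral throughout. A group is *strongly torsion generated* if, for each $n\ge2$, it is normally generated by one element of order $n$. Berrick and Matthey [BM1] constructed such groups with prescribed centre, $H_2$ and $H_3$. Their groups are uncountable. They asked for countable, finitely generated or finitely presented examples (Question 7.1), and for control of more homology (Questions 7.2 and 7.5).

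### Previous results

The strongest related results known to me are the following.

* Berrick and Matthey [BM2] extended their construction up to degree five. Berrick and Miller [BeMi] prescribed all the homology of a strongly torsion generated group, and separately its centre.
* Palmer and Wu [PW] realized every abelian group $A$ as the centre of an *acyclic* strongly torsion generated group. Using Ould Houcine [OH], they made this group finitely presented when $A$ is recursively presented. Direct products of such examples with those of [BeMi] give a way to combine centre and homology, but give neither simplicity nor finiteness.
* Baumslag, Dyer and Miller [BDM] realized recursively presented sequences, with the first two terms finitely generated, as the homology of finitely presented groups. They assumed in addition that the presentations are "untangled".
* Fournier-Facio and Sun [FS] embedded every countable torsion-free group in a finitely generated simple group, preserving homology in degrees at least three.
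* The homology of finitely presented simple groups has been computed for particular families, notably through infinite loop spaces [SW, Li, PW]. I know of no earlier theorem that prescribes it freely.

### New results

Say that a group $G$ *realizes* a simply connected CW complex $X$ if $G$ is perfect and $BG^+\simeq X$. In that case $H_*(G)\cong H_*(X)$.

**Theorem A.** *Let $A$ be an abelian group and $X$ a simply connected CW complex. There is a strongly torsion generated group $S$ realizing $X$ such that $Z(S)\cong A$ and $S/Z(S)$ is simple. Moreover:*

1. *If $A$ and all $H_n(X)$ are countable, then $S$ can be taken finitely generated.*
2. *If $A$ is finitely generated and $X$ is finite, or more generally $X$ is realized by a group of type $F_3$, then $S$ and $S/Z(S)$ can be taken finitely presented.*

Taking for $X$ a wedge of Moore spaces prescribes the centre and all $H_n(S)$, $n\geq 2$, simultaneously. This answers the three questions above. The hypothesis in (1) is clearly necessary. For $A=0$, part (2) is a Kan–Thurston theorem for finitely presented simple groups. For example, there is a finitely presented simple group with the homology of the $n$-sphere for every $n\ge2$.

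Recursive presentations may have countably many generators. A *sequence* of groups is recursively presented if a single algorithm enumerates presentations of all its terms.

**Theorem B.** *Let $A,B_2,B_3,\dots$ be abelian groups. There is a finitely presented strongly torsion generated group $S$ with $Z(S)\cong A$ and $H_n(S)\cong B_n$ for all $n\ge2$ if and only if $A$ is recursively presented, $B_2$ is finitely generated, and the sequence $(B_n)$ is recursively presented.*

**Corollary C.** *If these conditions hold and $A$ and $B_3$ are also finitely generated, then $S/Z(S)$ can in addition be taken finitely presented and simple.*

I do not know whether the condition on $B_3$ in Corollary C can be removed.

Sections 3 and 4 turn suitable permutation groups into simple groups with the same homology. Section 5 constructs the permutation groups, and Section 6 adds the centre. Section 7 proves a homology-preserving Higman embedding theorem and deduces Theorem B.

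The groups on trees are modelled on those of Tits, Burger–Mozes and Smith [Sm]. Section 4 adapts P. M. Neumann's self-replicating groups [Ne] and Grigorchuk's contraction argument. Lemma 5.2 is an acyclic variant of Rips's construction, and Section 7 uses a variant of Higman's rope trick.

## 2. Tools

A *homology equivalence* is a homomorphism inducing an isomorphism on $H_*$. Its source and target realize the same spaces. We use the following standard facts without comment.

* Acyclicity is preserved by extensions, restricted direct products, direct limits, and amalgamation over acyclic subgroups.
* A surjection with acyclic kernel is a homology equivalence.
* If $C\to G_2$ is a homology equivalence, so is $G_1\to G_1*_CG_2$.

Let $\mathfrak C=\{0,1\}^{\mathbb N}$. A *cone* is a subset $w\mathfrak C$, where $w$ is a finite word. Thompson's group $V$ acts on $\mathfrak C$ by prefix replacements. It is simple and contains every finite group. For any group $G$ put
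$$V(G)=\{\text{locally constant maps }\mathfrak C\to G\}\rtimes V.$$
We regard $G\le V(G)$ as the constant maps. The elements supported on a given nonempty clopen set form a copy of $V(G)$.

The subgroup $V$ normally generates $V(G)$. Indeed, let $g_w$ have value $g$ on $w\mathfrak C$ and value $1$ elsewhere. Modulo the normal closure of $V$, this element is independent of the nonempty word $w$. It is therefore trivial there, since $g_0=g_{00}g_{01}$.

We use the following results.

**(T1)** Every simply connected simplicial complex is realized by a group [KT]. The versions in [Ma, Le] are explicit, proceed simplex by simplex, and respect inclusions. They give a group with a finite classifying space for a finite complex, and a countable group for a countable complex. Being explicit, they give a recursively presented group for a computable increasing union of finite connected complexes.

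**(T2)** $V(G)$ is acyclic for every $G$ [PW; SW for $G=1$]. It is of type $F_n$ if $G$ is [WWZZ].

**(T3)** Every group is a proper subgroup of a simple acyclic group [BDH]. The latter can be taken finitely generated if the former is countable [PW].

**(T4)** Twisted Brin–Thompson groups [BZ] are acyclic [PW]. Let $\mathcal B$ be the class of finitely generated subgroups of finitely presented twisted Brin–Thompson groups. It contains all hyperbolic groups [BBMZ] and is closed under finite direct products [Za]. Every member of $\mathcal B$ embeds in a group $U$ with $\operatorname{Aut}_U(U*F_2)\in\mathcal B$ [BFHZ, Theorems C and E]. Here $\operatorname{Aut}_U$ denotes the automorphisms fixing $U$ pointwise.

**(T5)** A restricted permutational wreath product $G_1\wr_\Delta G_2$ of finitely presented groups is finitely presented if $G_2$ has finitely generated point stabilizers and finitely many orbits on $\Delta^2$ [Co].

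**(T6)** If two finitely presented groups surject onto a group of type $F_3$, and one of the kernels is finitely generated, then the fibre product is finitely presented [BHMS].

The first assertion of the next lemma goes back to Heller.

**Lemma 2.1.** *Every perfect group $G$ admits a surjection $\pi:C\to G$ with $C$ acyclic. If $G$ is countable, $C$ can be taken countable. If $G$ is recursively presented, $C$ can be taken recursively presented and $\pi$ computable. If $G$ is finitely generated, $C$ can be taken hyperbolic.*

*Proof.* Let $F\to G$ be a surjection from a free group with basis $(x_i)$. Choose $w_i\in[F,F]$ with the same image as $x_i$. The direct limit of $F\to F\to\cdots$ along $x_i\mapsto w_i$ is acyclic and surjects onto $G$. If $G$ is recursively presented, the $w_i$ can be found by enumeration.

If the basis is $x_1,\dots,x_n$, add generators $x_{n+1}=y$ and $x_{n+2}=z$ mapping to $1$, and put $w_{n+1}=w_{n+2}=1$. Define $C$ instead by the relators
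$$x_i^{-1}w_i\prod_{k=iN+1}^{iN+N}[y^k,z^k]\qquad(1\le i\le n+2).$$
For large $N$ these are not proper powers, their reduced lengths are at least $N^2$, and pieces have length $O(N)$. So the presentation is $C'(1/6)$, and is therefore aspherical and defines a hyperbolic group. Its exponent-sum matrix is $-I$, so $C$ is acyclic. ∎

## 3. Simple groups acting on trees

Indices $i$ are taken modulo $2$.

**Definition.** A *local datum* consists of a group $E$ and two groups $M_0,M_1$ containing $E$. Each $M_i$ acts faithfully and transitively on a set $\Omega_i$, and a base point $o_i$ has stabilizer $K_i\rtimes E$. We require:

* **(L1)** $K_0$ and $K_1$ are nontrivial and acyclic.
* **(L2)** $K_0$ normally generates $M_0$, and $K_1E$ normally generates $M_1$.
* **(L3)** $E\to M_1$ is a homology equivalence.

Faithfulness and (L1) imply $|\Omega_i|\ge3$.

### Twisted wreath products

Let $J$ be an $E$-group, that is, a group on which $E$ acts by automorphisms. Let $K_i$ act trivially on $J$, and form the restricted twisted wreath product
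$$I_i(J)\rtimes M_i,\qquad I_i(J)=\bigoplus_{\omega\in\Omega_i}J_\omega,\qquad J_{o_i}=J,\quad J_{mo_i}=mJm^{-1}.$$
Equivalently, this is the group generated by $J$ and $M_i$ subject to the following relations:
$$K_iE\text{ acts on }J\text{ as prescribed},\qquad [J,mJm^{-1}]=1\ \ (m\in M_i\setminus K_iE).\tag{1}$$
Put
$$W_i(J)=\Big(\bigoplus_{\omega\ne o_i}J_\omega\Big)\rtimes K_i,\qquad W=W_1\circ W_0 .$$
With $E$ acting by conjugation, these are functors from $E$-groups to $E$-groups. They preserve injections, surjections, direct limits and acyclicity. Note that
$$I_i(J)\rtimes K_iE=(J\times W_i(J))\rtimes E.\tag{2}$$

Fix $m_\omega\in M_i$ with $m_\omega o_i=\omega$. Each element of $W_i(J)$ has a unique expression
$$\Big(\prod_{\omega\neq o_i} m_\omega x_\omega m_\omega^{-1}\Big)k,\qquad x_\omega\in J,\ k\in K_i.$$
Call $k$ its *top* and the $x_\omega$ its *coordinates*. The *sections* of $x\in W(J)$ are the coordinates of its coordinates, so they lie in $J$. Call $x$ *flat* if its top and the tops of all its coordinates are trivial.

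A flat element with trivial sections is trivial. By the multiplication rule in a wreath product, each section of a product is a product of $E$-translates of sections of the factors, one from each factor.

### The amalgam

Suppose that $Y_1$ is an acyclic $E$-group with a given $E$-isomorphism $Y_1\cong W(Y_1)$. Put $Y_0=W_0(Y_1)$, so that $Y_i=W_i(Y_{i+1})$ for both $i$. By (2), the groups $\Gamma_i=I_i(Y_{i+1})\rtimes M_i$ both contain $\Gamma_e=(Y_0\times Y_1)\rtimes E$. Define
$$\Gamma=\Gamma_0*_{\Gamma_e}\Gamma_1 .$$
Let $\mathcal K$ be the kernel of the action of $\Gamma$ on its Bass–Serre tree $T$.

**Proposition 3.1.**

1. *The inclusion $M_0\to\Gamma$ is a homology equivalence.*
2. *$\mathcal K$ is the normal closure of $\mathcal K\cap Y_1$. Every element of $\mathcal K\cap Y_1$, viewed in $W(Y_1)$, is flat and has all its sections in $\mathcal K\cap Y_1$.*
3. *If $\mathcal K=1$, then $\Gamma$ is simple.*

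*Proof.* (1) The inclusions $E\to\Gamma_e$ and $M_i\to\Gamma_i$ are homology equivalences. By Mayer–Vietoris, so is $M_0*_EM_1\to\Gamma$. By (L3), so is $M_0\to M_0*_EM_1$.

(2) Let $e$ be the base edge, with vertices $v_0,v_1$, and let $T_i$ be the component of $T\setminus e$ containing $v_i$. The edges at $v_i$ are indexed by $\Omega_i$, and the half-trees beyond them are the $m_\omega T_{i+1}$.

We claim that $Y_{i+1}$ fixes $T_i$ pointwise. We prove, for both $i$ and by induction on $n$, that it fixes the vertices of $T_i$ within distance $n$ of $v_i$. This is clear for $n=0$. If $m\in M_i\setminus K_iE$, then $m^{-1}Y_{i+1}m\le Y_i$. By induction, $Y_{i+1}$ therefore fixes the vertices of $mT_{i+1}$ within distance $n$ of $mv_{i+1}$. This is the inductive step.

So the direct factors of $I_i(Y_{i+1})$ are supported on the pairwise disjoint half-trees $m_\omega T_{i+1}$. Since $M_i$ is faithful on $\Omega_i$, we have $\mathcal K\le I_i(Y_{i+1})$. Disjointness of the supports gives
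$$\mathcal K=\bigoplus_{\omega\in\Omega_i}m_\omega(\mathcal K\cap Y_{i+1})m_\omega^{-1}\qquad(i=0,1).$$
These two equalities give (2).

(3) Let $N\trianglelefteq\Gamma$ and $1\ne g\in N$. Choose a vertex $v\ne gv$ and an edge at $v$ lying on neither $[v,gv]$ nor $[v,g^{-1}v]$. The half-tree $T'$ beyond this edge is disjoint from $gT'$.

Some conjugate $Y'$ of $Y_0$ or $Y_1$ is supported on $T'$. By faithfulness, $Y'$ commutes with $gY'g^{-1}$. Hence, with $[x,y]=xyx^{-1}y^{-1}$,
$$[h,h']=[[h,g],h']\in N\qquad(h,h'\in Y').$$
As $Y'$ is perfect, $N$ contains $Y_0$ or $Y_1$. Each of these contains a conjugate of the other, so $N$ contains both, and hence contains $K_0$ and $K_1$. By (L2) it contains $M_0$, then $E$, and then $M_1$. Thus $N=\Gamma$. ∎

**Proposition 3.2.** *For every local datum there is a simple group $\Gamma$, generated by copies of $M_0$ and $M_1$, such that $M_0\to\Gamma$ is a homology equivalence.*

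*Proof.* Take $Y_1=\bigcup_nW^n(1)$. Elements of $W^{n+1}(1)$ have their sections in $W^n(1)$. By Proposition 3.1(2) and induction, $\mathcal K\cap W^n(1)=1$ for all $n$, so $\mathcal K=1$. Induction also gives $W^n(1)\le\langle M_0,M_1\rangle$, so $M_0$ and $M_1$ generate $\Gamma$. ∎

## 4. Making the simple group finitely presented

Call a local datum *finite* if $E=\langle t\rangle\cong\mathbb Z$ and the following conditions hold.

* **(P1)** Each $M_i$ is finitely presented. Each $K_i$ is an ascending union $\bigcup_{n\ge0}t^{-n}L_it^n$, with $L_i$ finitely presented.
* **(P2)** There are $a_1,\dots,a_r\in M_0$, commuting with $t$, such that the points $a_jo_0$ represent the $K_0$-orbits on $\Omega_0\setminus\{o_0\}$.
* **(P3)** $K_1$ is transitive on $\Omega_1\setminus\{o_1\}$. There are $b_0,\dots,b_{2r}\in M_1$, commuting with $t$, such that the points $\omega_j=b_jo_1$ are distinct and different from $o_1$. For each $j$, some element of $K_1$ fixes $\omega_j$ and moves every other $\omega_l$ out of $\{\omega_0,\dots,\omega_{2r}\}$.

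**Proposition 4.1.** *For every finite local datum there is a finitely presented simple group $\Gamma$ containing $M_0$ and $M_1$, such that $M_0\to\Gamma$ is a homology equivalence.*

*Proof.* We apply Proposition 3.1 with a different choice of $Y_1$.

**Step 1: construction of $Y_1$.** Let $D$ be a new copy of $K_0\times K_1$, with the diagonal $E$-action. Put $J=K_1*D$, an acyclic $E$-group. For $d=(d_0,d_1)\in D$, regard $d_0$ as an element of $K_0\le M_0$, and $d_1$ as an element of the free factor $K_1$ of $J$. Define $E$-homomorphisms $\rho_0,\dots,\rho_{2r}:D\to W_0(J)$ by
$$\rho_0(d)=d_0,\qquad\rho_j(d)=a_jda_j^{-1},\qquad\rho_{r+j}(d)=a_jd_1a_j^{-1}\qquad(1\le j\le r).\tag{3}$$
By (P2), their images generate $W_0(J)$. Define an $E$-homomorphism $\psi:J\to W(J)$ by
$$\psi(k)=k\quad(k\in K_1),\qquad \psi(d)=\prod_{j=0}^{2r}b_j\rho_j(d)b_j^{-1}\quad(d\in D).$$
Here $\psi(k)$ lies in the top group. The factors of $\psi(d)$ lie in distinct coordinates, so they commute.

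The map $\psi$ is onto. Indeed, take $k\in K_1$ as in (P3) for the index $j$. The supports of $\psi(D)$ and $k\psi(D)k^{-1}$ meet only in $\omega_j$. Since $\rho_j(D)$ is $E$-invariant, both groups project onto $b_j\rho_j(D)b_j^{-1}$ in that coordinate. As $D$ is perfect,
$$[\psi(D),k\psi(D)k^{-1}]=b_j\rho_j(D)b_j^{-1}.$$
Transitivity of $K_1$ now shows that $\psi(J)$ contains $m_\omega\rho_j(D)m_\omega^{-1}$ for all $j$ and all $\omega\ne o_1$. These groups and $K_1$ generate $W(J)$.

Put
$$Y_1=\varinjlim\big(J\xrightarrow{\psi}W(J)\xrightarrow{W(\psi)}W^2(J)\to\cdots\big).$$
This group is acyclic, and shifting the sequence identifies it with $W(Y_1)$. The natural map $q:J\to Y_1$ is onto and satisfies
$$q=W(q)\circ\psi.\tag{4}$$
Let $\Gamma$ be the resulting amalgam.

**Step 2: $\Gamma$ is simple.** By Proposition 3.1, it suffices to show that $q(x)\in\mathcal K$ implies $q(x)=1$. For such an $x$, equation (4) and Proposition 3.1(2) show that $\psi(x)$ is flat and that every section $x'$ of $\psi(x)$ has $q(x')\in\mathcal K$. We induct on the number $\ell$ of $D$-syllables in the normal form of $x\in K_1*D$.

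If $\ell=0$, flatness gives $x=1$.

If $\ell=1$, flatness gives $x=kdk^{-1}$ with $d\ne1$, so $q(d)\in\mathcal K$. Flatness of $\psi(d)$ gives $d_0=1$. An $E$-translate of $d_1$ is a section of $\psi(d)$, so $d_1=1$ by the case $\ell=0$. Thus this case does not occur.

Let $\ell\ge2$. Elements of $\psi(K_1)$ have trivial sections, and elements of $\psi(D)$ have sections in the $E$-invariant set $K_1\cup D$. So every section $x'$ of $\psi(x)$ is a product of at most $\ell$ elements of $K_1\cup D$. Its normal form has at most $\lceil\ell/2\rceil<\ell$ syllables from $D$. By induction $q(x')=1$ for all such $x'$, and so $q(x)=1$.

**Step 3: a finite set of relations.** By (P1), $D\rtimes E$ is an ascending HNN extension of $L=L_0\times L_1$, and so is finitely presented. Let $\Pi$ be the amalgam of $M_0$, $M_1$ and $D\rtimes E$ over $E$. It is finitely presented, and it maps onto $\Gamma$, using $q$ on $D$.

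The inclusions of $K_1\le M_1$ and of $D$ give an $E$-homomorphism $\iota:J\to\Pi$. The formulas (3) give $E$-homomorphisms $\hat\rho_j:D\to\Pi$. Put
$$\hat J=\iota(J),\qquad \hat Y=\langle\hat\rho_j(D):0\le j\le 2r\rangle=\langle K_0,\ a_1\hat Ja_1^{-1},\dots,a_r\hat Ja_r^{-1}\rangle .$$
Their images in $\Gamma$ are $Y_1$ and $Y_0$, respectively.

Fix a finite generating set $\mathcal L$ of $L$. For $d\in\mathcal L$ and each $j$, choose $x_{j,d}\in J$ with $\psi(x_{j,d})=b_0\rho_j(d)b_0^{-1}$. Let $\hat\Gamma$ be the quotient of $\Pi$ by the following relations.

* **(R1)** $[\hat J,\hat Y]=1$.
* **(R2)** $b_0\hat\rho_j(d)b_0^{-1}=\iota(x_{j,d})$ for $d\in\mathcal L$ and $0\le j\le2r$.
* **(R3)** $d=\prod_jb_j\hat\rho_j(d)b_j^{-1}$ for $d\in\mathcal L$.

All of these hold in $\Gamma$, the last two by (4).

The groups $\hat J$ and $\hat Y$ are the ascending unions of the conjugates $t^{-n}(\,\cdot\,)t^n$ of the finitely generated groups $\langle L_1,L\rangle$ and $\langle\hat\rho_j(L):0\le j\le 2r\rangle$. Thus (R1) follows once these two finitely generated groups commute. Hence $\hat\Gamma$ is finitely presented. We keep the same notation for images in $\hat\Gamma$.

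**Step 4: $\hat\Gamma\to\Gamma$ is an isomorphism.** By (R1), $K_0$ centralizes $\hat J$. Every $m\in M_0\setminus K_0E$ lies in some $K_0a_jK_0E$. Hence $m\hat Jm^{-1}\le\hat Y$, and this conjugate commutes with $\hat J$. By (1), the map $\iota$ extends to
$$\theta_0:I_0(J)\rtimes M_0\to\hat\Gamma,\qquad\text{with }\theta_0(W_0(J))=\hat Y.$$

Similarly, $K_1$ centralizes $\hat Y$. Relations (R2) and their conjugates by powers of $t$ give $b_0\hat Yb_0^{-1}\le\hat J$. Every $m\in M_1\setminus K_1E$ lies in $K_1b_0K_1E$. Hence $m\hat Ym^{-1}\le\hat J$, and this conjugate commutes with $\hat Y$. By (1), the restriction of $\theta_0$ to $W_0(J)$ extends to
$$\theta_1:I_1(W_0(J))\rtimes M_1\to\hat\Gamma .$$
By (R3) and $E$-equivariance,
$$\theta_1\circ\psi=\iota.\tag{5}$$

Let $N_n$ be the kernel of $J\to W^n(J)$, so that $N_0=1$ and $\ker q=\bigcup_n N_n$. If $x\in N_{n+1}$, then $\psi(x)$ is flat with sections in $N_n$. By (5), $\iota(x)$ is a product of conjugates of elements of $\iota(N_n)$. By induction, $\iota$ kills $\ker q$.

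Consequently $\theta_0$ and $\theta_1$ descend to $\Gamma_0$ and $\Gamma_1$. They agree on $E$ and $Y_0$ by construction, and on $Y_1$ by (4) and (5). They therefore define a homomorphism $\Gamma\to\hat\Gamma$. The composite $\hat\Gamma\to\Gamma\to\hat\Gamma$ is the identity on $M_0$, $M_1$ and $D$. So the surjection $\hat\Gamma\to\Gamma$ is injective. ∎

## 5. Constructing local data

### Arbitrary perfect groups

**Theorem 5.1.** *Every perfect group $G$ embeds by a homology equivalence in a simple group $\Gamma$ containing $V$. If $G$ is countable, $\Gamma$ can be taken finitely generated.*

*Proof.* Take $\pi:C\to G$ from Lemma 2.1. We may assume $C\neq1$, replacing it by $C\times V$. By (T3), let $U$ and $U'$ be two copies of a simple acyclic group properly containing $C$, finitely generated if $G$ is countable. Put
$$M_0=(G\times U)*_CU',\tag{6}$$
where $C$ embeds in $G\times U$ by $c\mapsto(\pi(c),c)$. Then $G\to M_0$ is a homology equivalence, and $M_0$ is generated by $U$ and $U'$.

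Take $E=1$, $K_0=U'$ and $\Omega_0=M_0/U'$. The action is faithful because $U'$ is simple and not normal. The normal closure of $U'$ contains $[C,U]\ne1$, hence contains $U$, and so equals $M_0$.

Let $M_1=V$ act on the nonempty proper clopen subsets of $\mathfrak C$. This action is faithful and transitive, with stabilizer $K_1\cong V\times V$. We have a local datum, and Proposition 3.2 applies. ∎

### Perfect groups of type $F_3$

For the rest of this section, $G$ is perfect and of type $F_3$.

**Lemma 5.2.** *There is a finitely presented acyclic group $Q\in\mathcal B$ with a surjection $Q\to G$ whose kernel is finitely generated.*

*Proof.* Since $H_2(G)$ is finitely generated, it suffices to map $Q$ onto the universal central extension $\tilde G$ with finitely generated kernel. The group $\tilde G$ is finitely presented, and $H_1(\tilde G)=H_2(\tilde G)=0$.

Choose an acyclic hyperbolic group $C$ surjecting onto $\tilde G$, with kernel $N$. The fibre product $C\times_{\tilde G}C\cong N\rtimes C$ is finitely generated, since $N$ is finitely normally generated. It is perfect, since the five-term exact sequence gives $N/[N,C]\cong H_2(\tilde G)=0$. So Lemma 2.1 gives an acyclic hyperbolic group $C'$ and a surjection
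$$(\alpha,\beta):C'\to C\times_{\tilde G}C.$$
Put
$$Q=(C\times C')*_{C'}(C\times C'),$$
where the edge group embeds by $d\mapsto(\alpha(d),d)$ and $d\mapsto(\beta(d),d)$. This group is finitely presented and acyclic.

Let $R_Q$ be the subgroup generated by the two copies of $1\times C'$. The edge group normalizes $R_Q$. Together they generate $Q$, because $\alpha$ and $\beta$ are onto. So $R_Q$ is a finitely generated normal subgroup, and
$$Q/R_Q=(C*C)/\langle\!\langle\alpha(d)_{\rm left}=\beta(d)_{\rm right}\rangle\!\rangle\cong\tilde G .$$

It remains to prove $Q\in\mathcal B$. We have $Q=(C*C)\rtimes C'$, where $d\in C'$ acts on the two free factors as conjugation by $\alpha(d)$ and by $\beta(d)$. Embed $C$ in a group $U$ as in (T4), and write $F_2=\langle y,z\rangle$. Identify $C*C$ with $C*yCy^{-1}\le U*\langle y\rangle$. For $u\in C*C$ and $d\in C'$, define elements of $\operatorname{Aut}_U(U*F_2)$ by
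$$\tau_u:\ y\mapsto y,\ \ z\mapsto zu;\qquad\quad\delta_d:\ y\mapsto\alpha(d)^{-1}y\beta(d),\ \ z\mapsto z\alpha(d).$$
Both $\tau$ and $\delta$ are homomorphisms, and $\tau$ is injective. Moreover,
$$\delta_d\tau_u\delta_d^{-1}=\tau_{\alpha(d)\delta_d(u)\alpha(d)^{-1}}.$$
The subscript on the right is $\alpha(d)c\alpha(d)^{-1}$ for $u=c$, and $y\beta(d)c\beta(d)^{-1}y^{-1}$ for $u=ycy^{-1}$. So $\tau$ and $\delta$ define a homomorphism on $Q$. Together with the projection to $C'$, it embeds $Q$ in $\operatorname{Aut}_U(U*F_2)\times C'\in\mathcal B$. ∎

**Lemma 5.3.** *There are a finitely presented group $\Lambda$, a surjection $\Lambda\to G$ with finitely generated kernel $R$, and a faithful $\Lambda$-set $\Sigma$, such that:*

* *$R$ is transitive on $\Sigma$;*
* *$\Lambda$ has finitely many orbits on $\Sigma^2$;*
* *a point stabilizer $\Lambda_\sigma$ is finitely presented and acyclic.*

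*Proof.* Embed $Q$ in a finitely presented twisted Brin–Thompson group $U$. Let $\Delta$ be the set of nonempty proper clopen subsets of the Cantor cube on which $U$ acts.

Any two nonempty clopen sets can be cut into the same number of bricks, so they are related by a piecewise prefix replacement. Hence $U$ is transitive on ordered partitions into $k$ nonempty clopen sets, with stabilizers isomorphic to $U^k$. Thus $U$ acts faithfully and transitively on $\Delta$, has finitely many orbits on each $\Delta^n$, and has finitely presented acyclic stabilizers of tuples.

Let $\Lambda$ be the semidirect product of the group
$$\{f:\Delta\to U\mid f\text{ is constant outside a finite set, with value in }Q\}$$
with $U$, which permutes $\Delta$. Then $\Lambda=(U\wr_\Delta U)\rtimes Q$ is finitely presented by (T5). The kernel $R$ of $\Lambda\to Q\to G$ is finitely generated.

Let $\Lambda$ act on $\Sigma=\Delta\times\Delta$ by
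$$f(\delta,\varepsilon)=(\delta,f(\delta)\varepsilon),\qquad u(\delta,\varepsilon)=(u\delta,\varepsilon).$$
The action is faithful. The subgroup $U\wr_\Delta U\le R$ is transitive and has finitely many orbits on pairs. The stabilizer of $\sigma=(\delta,\delta)$ maps onto $Q$ with kernel
$$U_\delta\times(U\wr_{\Delta\setminus\{\delta\}}U_\delta).$$
This kernel is acyclic, and is finitely presented by (T5). Since $Q$ has both properties, so does $\Lambda_\sigma$. ∎

**Lemma 5.4.** *For $P=\Lambda$ and for $P=\Lambda_\sigma$, the group $V(R)\rtimes P$ is finitely presented. Here $P$ acts by conjugating the values of functions.*

*Proof.* In both cases $P$ maps onto $G$, since $R$ is transitive on $\Sigma$. So $R\rtimes P\cong\Lambda\times_GP$ is finitely presented by (T6).

Choose a finitely generated free group $\Phi$ surjecting onto $R$, with kernel $N$. For each $p$ in a finite generating set of $P$, lift conjugation by $p$ to an endomorphism $\phi_p$ of $\Phi$. In this proof, embed $\Phi$ in $V(\Phi)$ as the functions that are constant on $0\mathfrak C$ and trivial elsewhere.

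The group $V(\Phi)*P$ is finitely presented by (T2). Impose on it two finite families of relations:

* $pzp^{-1}=V(\phi_p)(z)$, for $z$ in a finite generating set of $V(\Phi)$;
* a finite set of normal generators of $\ker(\Phi*P\to R\rtimes P)$.

These relations hold in $V(R)\rtimes P$. The second family kills $N$, whose normal closure in $V(\Phi)$ is the kernel of $V(\Phi)\to V(R)$. The first family then gives the defining relations of the semidirect product. ∎

**Theorem 5.5.** *For every perfect group $G$ of type $F_3$, there are a finitely presented simple group $\Gamma$ containing $V$ and homology equivalences $G\leftarrow M_0\to\Gamma$.*

*Proof.* By Proposition 4.1, it suffices to construct a finite local datum with $V\le M_0$ and a homology equivalence $M_0\to G$.

Choose $t_0\in V$ with $t_0(00w)=0w$ for all $w\in\mathfrak C$. Define $t\in V$ by
$$t(00w)=00\,t_0(w),\qquad t(01w)=01\,t_0(w),\qquad t(1w)=1w,$$
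and put $E=\langle t\rangle$. Let $\xi=000\cdots$ and $O=000\mathfrak C$. The cones $t^{-n}O=0^{n+3}\mathfrak C$ decrease to $\xi$.

Let $K_1\le V$ consist of the elements that are trivial near $\xi$, and let $L_1\cong V$ consist of those trivial on $O$. Then $V_\xi=K_1\rtimes E$. The group $K_1$ is the ascending union of the $t^{-n}L_1t^n$, and so is acyclic.

**The group $M_1$.** Let $\Omega_1$ be the group of locally constant functions $\mathfrak C\to\mathbb Z/2$ vanishing at $\xi$. Let $M_1=\Omega_1\rtimes V_\xi$ act affinely on $\Omega_1$, with base point $o_1=0$. This action is faithful and transitive, with stabilizer $K_1\rtimes E$.

The elements of $\Omega_1\rtimes K_1$ supported outside $O$ form a copy of $V(\mathbb Z/2)$. The group $M_1$ is an ascending HNN extension of this copy, with stable letter $t$. So $M_1$ is finitely presented and (L3) holds.

The group $K_1$ is transitive on the nonempty clopen sets missing $\xi$, hence on $\Omega_1\setminus\{0\}$. So $K_1E$ is a maximal subgroup of $M_1$. It is not normal, and therefore normally generates $M_1$.

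For (P3), let the $b_j$ be the translations by the characteristic functions of the required number of disjoint cones inside $1\mathfrak C$. They commute with $t$. For each $j$, some element of $K_1$ fixes the $j$th cone and maps each of the others properly into itself.

**The group $M_0$.** Put
$$M_0=\{fv\in V(\Lambda): f\text{ is constant modulo }R\}=V(R)\Lambda .$$
It maps onto $G$ with acyclic kernel $V(R)$. It is the quotient of $V(R)\rtimes\Lambda$ by a normal subgroup isomorphic to $R$, so it is finitely presented by Lemma 5.4.

Let $V\xi$ be the orbit of $\xi$, and let $M_0$ act on $\Omega_0=V\xi\times\Sigma$ by
$$fv\cdot(\eta,s)=(v\eta,f(v\eta)s).$$
This action is transitive. It is faithful because $V\xi$ is dense and $\Sigma$ is a faithful $\Lambda$-set. The stabilizer of $o_0=(\xi,\sigma)$ is $K_0\rtimes E$, where
$$K_0=\{fv\in M_0: v\in K_1,\ f(\xi)\in\Lambda_\sigma\}.$$
This is the ascending union of the groups $t^{-n}L_0t^n$, where
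$$L_0=\{fv\in K_0: v\in L_1,\ f|_O\text{ is constant}\}\cong V(R)\rtimes\Lambda_\sigma .$$
The group $L_0$ is acyclic, and is finitely presented by Lemma 5.4. This completes (L1) and (P1).

The normal closure of $K_0$ meets $V$ nontrivially, so it contains $V$ and hence $V(R)$. It also contains $\Lambda_\sigma$, which maps onto $G$. This completes (L2).

Finally, $(V\xi\setminus\{\xi\})\times\Sigma$ is a single $K_0$-orbit, because $K_1$ is transitive on the first factor and $R$ on the second. It contains $ao_0$, where $a\in V$ exchanges the prefixes $00$ and $01$. The element $a$ commutes with $t$. On $\{\xi\}\times\Sigma$, the group $K_0$ acts through $\Lambda_\sigma$, with finitely many orbits. Each contains a point $\lambda o_0$ with $\lambda\in\Lambda$ a constant function, and constants commute with $t$. This proves (P2). ∎

## 6. Adding the centre: proof of Theorem A

For an abelian group $A$, the constants $A$ are central in $V(A)$. Put $G_A=V(A)/A$. The fibration
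$$BV(A)\to BG_A\to K(A,2)$$
has acyclic fibre, so $G_A$ realizes $K(A,2)$.

The group $G_A$ is countable if $A$ is, and recursively presented if $A$ is. If $A$ is finitely generated, then $G_A$ is of type $F_3$. This follows from (T2), since the quotient of a group of type $F_3$ by a finitely presented normal subgroup is of type $F_3$ [Ge, §7.2].

**Lemma 6.1.** *Suppose that $\Gamma$ realizes $X\times K(A,2)$, has trivial centre, and is normally generated by a subgroup isomorphic to $V$. Then there is a central extension $1\to A\to S\to\Gamma\to1$ such that $S$ realizes $X$, has centre $A$, and is strongly torsion generated.*

*Proof.* The plus-construction map $f:B\Gamma\to X\times K(A,2)$ has acyclic homotopy fibre. Its second component classifies a central extension $S$, and the homotopy fibre of that component is $BS$. The induced map $BS\to X$ is the homotopy pullback of $f$ along $X\to X\times K(A,2)$, so it too has acyclic fibre. Hence $S$ realizes $X$, and in particular $S$ is perfect. Since $Z(\Gamma)=1$, we have $Z(S)=A$.

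The extension splits over $V$, because $H^2(V;A)=0$. In a lifted copy of $V$, choose an element of order $n\ge2$, and let $N$ be its normal closure in $S$. Since $V$ is simple and normally generates $\Gamma$, we have $NA=S$. So $S/N$ is abelian and perfect, and $N=S$. ∎

*Proof of Theorem A.* By (T1), choose a group $G_X$ realizing $X$. In case (1), $X$ has the homotopy type of a countable complex, so $G_X$ can be taken countable. In case (2), take $G_X$ of type $F_3$.

The group $G_X\times G_A$ realizes $X\times K(A,2)$. Apply Theorem 5.1 to it, or Theorem 5.5 in case (2). This gives a simple group $\Gamma$ containing $V$ and realizing the same space. Lemma 6.1 then gives $S$.

In case (1), $\Gamma$ is finitely generated. Lifts of its generators generate a subgroup $S_0$ with $S_0A=S$, so $S=[S,S]\le S_0$. In case (2), $A$ and $\Gamma$ are finitely presented, hence so is $S$. ∎

## 7. Proofs of Theorem B and Corollary C

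**Proposition 7.1.** *Every recursively presented perfect group $G$ embeds by a homology equivalence in a group $P$ such that:*

1. *$P$ has trivial centre and is normally generated by a copy of $V$;*
2. *the universal central extension of $P$ is finitely presented.*

*Proof.* By Higman [Hi], there is a finitely presented group $U_0$ in which every recursively presented group embeds, computably on generators. Put $U=V(U_0)$, and let $U'$ be a second copy of $U$. These groups are finitely presented and acyclic, and $U_0\cap V=1$ in $U$.

First form the amalgam (6) with these groups $U,U'$ and a recursively presented acyclic cover from Lemma 2.1. The result is finitely generated and recursively presented, and $G$ embeds in it by a homology equivalence. We may therefore assume that $G$ is finitely generated.

Now choose a surjection $\pi:C\to G$ with $C=\langle c_1,\dots,c_n\rangle\le U_0$ acyclic. Form the HNN extension
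$$P_1=\langle\, G\times U,\ s\mid s(1,c)s^{-1}=(\pi(c),c)\ \ (c\in C)\,\rangle .$$
The subgroup $G\times V$ meets both associated subgroups trivially. By Britton's lemma,
$$\Theta:=\langle G\times V,s\rangle=(G\times V)*\langle s\rangle.$$
Comparing the Mayer–Vietoris sequences of these two HNN extensions shows that $\Theta\to P_1$ is a homology equivalence.

Let $\rho:\Theta\to G$ be the retraction killing $V$ and $s$, and choose an embedding $\epsilon:\Theta\to U'$. Using $(\rho,\epsilon)$, form
$$P=P_1*_\Theta(G\times U').$$
Then $G\times U'\to P$ is a homology equivalence, and hence so is its restriction to the factor $G$. The centre of $P$ lies in $\Theta$, a nontrivial free product, and so is trivial.

Let $F$ be free on $x_1,\dots,x_n$, and let $N$ be the kernel of $F\to G$, $x_i\mapsto\pi(c_i)$. Let $F'$, $x_i'$, $N'$ be second copies. Define $\hat P$ as the quotient of $(F\times U)*(F'\times U')*\langle s\rangle$ by the relations
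$$sc_is^{-1}=x_ic_i,\qquad x_i=x_i'\,\epsilon(\pi(c_i)),\qquad v=\epsilon(v),\qquad s=\epsilon(s),$$
where $v$ ranges over a finite generating set of $V\le U$. The group $\hat P$ is finitely presented, and killing $N$ and $N'$ in it gives $P$.

The relations show successively that $s$, the $x_i$ and the $x_i'$ lie in $\langle U,U'\rangle$. So $U$ and $U'$ generate $\hat P$, and $\hat P$ is perfect. The standard copy of $V$ in $U'$ normally generates $U'$. By the third family of relations, $U'$ contains the standard copy of $V$ in $U$, which normally generates $U$. This proves (1).

Let $w\in N$, with copy $w'\in N'$. Since $F'$ commutes with $U'$ and $w$ is trivial in $G$, the second family of relations gives $w=w'$ in $\hat P$. But $w$ commutes with $U$, and $w'$ commutes with $U'$. So this element is central.

Thus $\hat P$ is a finitely presented perfect central extension of $P$. Its universal central extension is finitely presented, because $H_2(\hat P)$ is finitely generated. This is also the universal central extension of $P$. ∎

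In particular, a recursively presented perfect group embeds in a finitely presented group by a homology equivalence if and only if its $H_2$ is finitely generated.

*Proof of Theorem B.* The necessity is known (see [BDM, OH]); we recall the argument. If $S$ is finitely presented, then $H_2(S)$ is finitely generated. One can enumerate the words commuting with all generators, and the relations among them, so $Z(S)$ is recursively presented. One can also enumerate the cycles and boundaries of the bar complex, uniformly in the degree. This gives a recursive presentation of the homology sequence.

For sufficiency, write $B_n=\varinjlim_kB_{n,k}$, where the finitely presented abelian groups $B_{n,k}$ are given by increasing finite parts of the enumerated presentation. Using Smith normal form, compute finite simplicial Moore complexes $M(B_{n,k},n)$, together with identifications of their homology.

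Each homomorphism $B_{n,k}\to B_{n,k+1}$ is induced by a map of Moore spaces, hence by a simplicial map on an iterated barycentric subdivision. Such a map can be found by enumeration. The resulting mapping telescope is a Moore space $M(B_n,n)$. Triangulating the mapping cylinders exhibits
$$X=\bigvee_{n\geq2} M(B_n,n)$$
as a computable increasing union of finite connected complexes. By (T1), a recursively presented group $G_X$ realizes $X$.

Apply Proposition 7.1 to $G_X\times G_A$, and then apply Lemma 6.1 to the resulting group $P$. We obtain a strongly torsion generated group $S$ with centre $A$ and homology $(B_n)$. It is a perfect central extension of $P$, so $S$ and $P$ have the same universal central extension $\tilde P$. Hence $S\cong\tilde P/H_2(S)$. Since $\tilde P$ is finitely presented and $H_2(S)\cong B_2$ is finitely generated, $S$ is finitely presented. ∎

*Proof of Corollary C.* Since $B_3$ is finitely generated, Theorem B gives a finitely presented perfect group $P$ with $H_n(P)\cong B_{n+1}$ for $n\ge2$. Bartholdi and Mikhailov [BaMi] proved that every finitely presented group embeds in a group of type $F_3$. By (T2), $P$ therefore embeds in an acyclic group $U$ of type $F_3$.

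The double $U*_PU$ is of type $F_3$. By Mayer–Vietoris, it has $H_1=H_2=0$ and $H_n\cong B_n$ for $n\ge3$. By (T1), some group with a finite classifying space realizes $M(B_2,2)$. The free product $G$ of these two groups is perfect, is of type $F_3$, and has homology $(B_n)$. Apply Theorem A(2) to $X=BG^+$. ∎
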